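\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hall-MHD with bounded density]{Well-posedness for the inhomogeneous Hall-MHD system with bounded density and large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three dimensional inhomogeneous incompressible Hall-MHD system is locally well-posed for every measurable density with positive upper and lower bounds, every velocity in the critical space $B^{1/2}_{2,1}$, and every uniformly continuous magnetic field of finite energy. None of the data needs to be small. The result holds in $\R^3$, and in bounded domains under the nonlinear boundary condition of a perfectly conducting wall. The solution is global if the velocity and the magnetic field are small, for density jumps of any size. Density patches keep a $C^1$ interface.

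\bigskip
CLASSIFICATION CODE: 35Q35, 76D03, 76W05.
\end{abstract}

\maketitle

\section{Introduction}

We study the three dimensional inhomogeneous incompressible Hall-magneto-hydrodynamics (Hall-MHD) system
\begin{equation}\label{HMHD}
\begin{split}
\rho_t+\nabla\cdot(\rho u)&=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla p-\nu\Delta u&=(\nabla\times b)\times b,\\
b_t+\nabla\times\big(\mu(\rho)\nabla\times b+\eta(\rho)(\nabla\times b)\times b\big)&=\nabla\times(u\times b),\\
\nabla\cdot u=\nabla\cdot b&=0,
\end{split}
\end{equation}
with initial data
\begin{equation}\label{initial}
(\rho,u,b)|_{t=0}=(\rho_0,u_0,b_0),\qquad 0<\rho_*\le\rho_0\le\rho^*<\infty .
\end{equation}
The unknowns are the density $\rho$, the velocity $u$, the pressure $p$ and the magnetic field $b$. The viscosity $\nu>0$ is constant. The resistivity $\mu>0$ and the Hall coefficient $\eta$ are continuous functions on $[\rho_*,\rho^*]$; the derivation from a two-fluid plasma \cite{ADFL} gives $\eta(\rho)=\eta_0/\rho$. The fluid occupies $\Omega=\R^3$ or a smooth bounded domain $\Omega\subset\R^3$. In the second case the wall is rigid and perfectly conducting:
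\begin{equation}\label{bc}
u=0,\quad b\cdot n=0,\quad \big(\mu(\rho)\nabla\times b+\eta(\rho)(\nabla\times b)\times b\big)\times n=0\quad\text{on }\partial\Omega .
\end{equation}

A mixture of immiscible conducting fluids has a discontinuous density, so it is natural to assume only \eqref{initial}. For $b=0$, the questions of uniqueness and of the evolution of density patches go back to Lions \cite{Li}. They have been answered for density jumps of any size; see \cite{DM,PZZ,Zp,DW,HSWZ}, and \cite{LNS} for the MHD system with $\eta=0$ and constant $\mu$. In those problems the second order terms have constant coefficients. In \eqref{HMHD}, by contrast, $b$ solves a quasilinear parabolic system whose leading coefficient $\eta(\rho)b$ is only measurable and moves with the fluid. One cannot differentiate this equation in space. Even for scalar equations with such coefficients, the gradient lies in $L^r$ only for $r$ close to $2$ \cite{Me}, which does not bound $b$ in three dimensions. Moreover, the boundary condition \eqref{bc} is nonlinear.

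Scaling indicates the data one should aim for. The fluid equations without the Lorentz force, and the magnetic equation, are both invariant under
\[
(\rho,u,b)(x,t)\mapsto(\rho,\lambda u,b)(\lambda x,\lambda^2t).
\]
Thus $L^\infty\times\dot B^{1/2}_{2,1}\times L^\infty$ is a critical space for $(\rho_0,u_0,b_0)$.

For constant density in $\R^3$, local well-posedness was proved for smooth data in \cite{CDL}. The assumption on the magnetic field was lowered to $H^r$ with $r>\frac32$ in \cite{Dai}, to critical Besov spaces in \cite{DT,LT}, and to $H^{3/2}$ in \cite{Zs}. Problems with constant coefficients in domains are treated in \cite{MS,Mo}. For variable density, Tan \cite{Tan} constructed global weak solutions of \eqref{HMHD}--\eqref{bc} and pointed out the difficulty that \eqref{bc} poses for strong solutions. His weak-strong uniqueness theorem requires $\nabla\rho\in L^2(0,T;L^3)$, which excludes jumps. Strong solutions in critical Besov spaces are studied in \cite{ACH}. The closest result is that of Tan and Zhang \cite{TZ}, who obtained unique global solutions with merely bounded density. In three dimensions they assume that $\rho_0$ is close to a constant in $L^\infty$ and that $u_0,b_0$ are small in critical Besov spaces. For $2\frac12$-dimensional flows they allow large jumps but need a small magnetic field. To our knowledge, existence together with uniqueness has been open for large jumps in three dimensions, even for short times and smooth $u_0,b_0$. We settle this problem here.

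Let $L^2_\sigma$ and $H^1_{0,\sigma}$ be the closures in $L^2$ and $H^1$ of the divergence free fields in $C_c^\infty(\Omega)$. Set $B^{1/2}_\sigma=(L^2_\sigma,H^1_{0,\sigma})_{1/2,1}$. On $\R^3$ this is the space of divergence free fields in $B^{1/2}_{2,1}$, which contains those in $H^s$ for $s>\frac12$. Let $BUC$ denote the bounded uniformly continuous functions. We write
\[
R(\rho,b)\xi=\mu(\rho)\xi+\eta(\rho)\,\xi\times b .
\]

\begin{Definition}\label{def}
A strong solution on $[0,T]$ consists of $\rho\in L^\infty$,
\[
u\in C([0,T];L^2_\sigma),\qquad b\in C([0,T];L^2_\sigma)\cap L^2(0,T;H^1)\cap L^\infty((0,T)\times\Omega),
\]
and $\nabla p$, such that $u(t)\in H^2\cap H^1_0$ for a.e.\ $t$ and
\[
t^{1/4}(u_t,\nabla^2u,\nabla p)\in L^2L^2,\qquad \nabla u\in L^1L^\infty,\qquad t^{1/2}\nabla u\in L^2L^\infty .
\]
The data \eqref{initial} are attained, the density equation holds weakly, the momentum equation holds a.e., and
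\begin{equation}\label{weak}
\frac d{dt}\int_\Omega b\cdot\varphi+\int_\Omega\big(R(\rho,b)\nabla\times b-u\times b\big)\cdot\nabla\times\varphi=0\qquad\forall\varphi\in H^1(\Omega).
\end{equation}
\end{Definition}

Identity \eqref{weak} contains the last condition in \eqref{bc}. Our main result is the following.

\begin{Theorem}\label{thm}
Let $\rho_0$ be measurable and satisfy \eqref{initial}. Let $u_0\in B^{1/2}_\sigma$ and $b_0\in L^2_\sigma\cap BUC$. There is $T>0$, which depends on $\rho_0$ only through $\rho_*$ and $\rho^*$, such that \eqref{HMHD}--\eqref{bc} has exactly one strong solution on $[0,T]$. It satisfies
\[
u\in C([0,T];B^{1/2}_\sigma),\qquad b\in C([0,T];BUC),\qquad \sup_{0<t\le T}t^{\alpha/2}\|b(t)\|_{C^\alpha}<\infty
\]
for some $\alpha>0$, and the energy equality
\begin{equation}\label{energy}
\int_\Omega(\rho|u|^2+|b|^2)(t)+2\int_0^t\!\!\int_\Omega\big(\nu|\nabla u|^2+\mu(\rho)|\nabla\times b|^2\big)=\int_\Omega(\rho_0|u_0|^2+|b_0|^2).
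\end{equation}
\end{Theorem}

\begin{Theorem}\label{thm-global}
There is $c=c(\Omega,\nu,\mu,\eta,\rho_*,\rho^*)>0$ such that this solution exists for all time if $\|u_0\|_{B^{1/2}_\sigma}+\|b_0\|_{L^2\cap L^\infty}\le c$.
\end{Theorem}

\begin{Corollary}\label{cor}
In both theorems $\rho(t)=\rho_0\circ X(t)^{-1}$, where the flow $X(t)$ of $u$ is a $C^1$ diffeomorphism of $\overline\Omega$. Hence a density patch with a $C^1$ interface remains such a patch. If $u_0\in H^1_{0,\sigma}$, or if $\Omega=\R^3$ and $u_0\in H^s$ with $s>\frac12$, then on each bounded time interval $X(t)$ is $C^{1,\gamma}$ for some $\gamma>0$.
\end{Corollary}

We also show that, in Lagrangian coordinates, the solution is a locally Lipschitz function of $(u_0,b_0)$. No derivative of $b_0$ is needed, and in this respect Theorem \ref{thm} appears to be new even for constant density. We do not treat vacuum or variable viscosity, and we do not claim uniqueness among all weak solutions of finite energy.

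The proof has three ingredients. First, in Lagrangian coordinates (used as in \cite{DM}) the rough coefficients do not depend on time, so we may apply $t\partial_t$. The Hall cancellation $R\xi\cdot\xi=\mu|\xi|^2$ then gives energy estimates for fields of any size. We localize them with Carleson norms of the kind used in \cite{KT,KL}. Second, at a fixed time the electric potential solves a scalar equation, to which the De Giorgi--Nash theorem applies. For the quasi-static Maxwell system this observation is due to Kang and Kim \cite{KK1,KK2} and Yin \cite{Yin}; see \cite{ZZ} for H\"older continuous steady Hall-MHD fields with small forces. Third, as in \cite{Dai}, we estimate $u$ and $b$ at different levels of regularity, and use the two diffusions in place of the cancellation between the Lorentz force and the stretching term. Here the velocity carries two space derivatives and the magnetic field only one.

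\section{Preliminaries}

\subsection{Notation}
Throughout, $0<T\le1$ and $\Lambda\ge\|b_0\|_\infty$. The constants hidden in $\lesssim$ may depend on $\Omega,\nu,\mu,\eta,\rho_*,\rho^*,\Lambda$, but not on $T$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $L^sL^r$ for $L^s(0,T;L^r(\Omega))$. Suprema in time are essential suprema. We set
\[
D=t\partial_t,\qquad V=\{w\in H^1(\Omega;\R^3):w\cdot n=0\text{ on }\partial\Omega\}.
\]
A measurable matrix field $R$ is called \emph{admissible} if
\[
R\xi\cdot\xi\ge(\min\mu)|\xi|^2,\qquad |R\xi|\le(\max\mu+\Lambda\max|\eta|)|\xi| .
\]
Since $(\xi\times b_0)\cdot\xi=0$, the matrix $R_0=R(\rho_0,b_0)$ is admissible. Define
\[
\fa_R(w,\varphi)=\int R(\nabla\times w)\cdot\nabla\times\varphi+(\nabla\cdot w)(\nabla\cdot\varphi).
\]
The Friedrichs--Gaffney inequality \cite[Ch.~VII]{DL} gives
\begin{equation}\label{gaffney}
\|\nabla w\|_2^2\lesssim\fa_R(w,w)+\|w\|_2^2,\qquad w\in V .
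\end{equation}
For $w\in H^1_0$ the last term is not needed. We also use, for $v\in H^2\cap H^1_0$,
\begin{equation}\label{GN}
\|\nabla v\|_2^2\lesssim\|v\|_2\|\nabla^2v\|_2,\quad \|v\|_\infty^2\lesssim\|\nabla v\|_2\|\nabla^2v\|_2,\quad \|\nabla v\|_6\lesssim\|\nabla^2v\|_2 .
\end{equation}

\subsection{Morrey norms}
For $x\in\overline\Omega$ let $\Omega_r(x)=\Omega\cap B_r(x)$, and let $w_{x,r}$ be the mean of $w$ over this set. For $0<\ell\le1$ put
\[
m_g(r)=\sup_x\|g\|_{L^2(\Omega_r(x))},\quad \|g\|_K=\int_0^\infty\frac{m_g(r)}{r^{3/2}}\,dr,\quad [g]_\ell=\sup_{r\le\ell}\Big(\frac\ell r\Big)^\alpha\frac{m_g(r)}{r^{1/2}} .
\]
The exponent $\alpha\in(0,\frac14]$ is fixed in Lemma \ref{le-decay}. By covering, $m_g(2r)\lesssim m_g(r)$. Splitting the integral and using $m_g(r)\lesssim\min(\|g\|_2,r\|g\|_6)$, we get
\begin{equation}\label{K}
\|g\|_K\lesssim\|g\|_2^{1/2}\|g\|_6^{1/2},\qquad \|g\|_K\lesssim[g]_\ell+\ell^{-1/2}\|g\|_2 .
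\end{equation}
For some $\lambda=\lambda(\Omega)\ge1$ and all $r>0$, Poincar\'e's inequality reads
\begin{equation}\label{poincare}
\|w-w_{x,r}\|_{L^2(\Omega_r(x))}\lesssim r\|\nabla w\|_{L^2(\Omega_{\lambda r}(x))}\lesssim r\,m_{\nabla w}(r).
\end{equation}
Summing the differences of the means over dyadic radii gives
\begin{equation}\label{osc}
\|w-w_{x,r}\|_{L^\infty(\Omega_r(x))}\lesssim\int_0^rm_{\nabla w}(s)s^{-3/2}\,ds
\end{equation}
for $r\le1$, and for all $r$ if $\Omega=\R^3$. Consequently
\begin{equation}\label{morrey}
\|w\|_\infty+\ell^\alpha\|w\|_{C^\alpha}\lesssim[\nabla w]_\ell+\ell^{-3/2}m_w(\ell),\qquad \|\nabla v\|_\infty\lesssim\|\nabla^2v\|_K
\end{equation}
for $v\in H^2\cap H^1_0$. If $\nabla^2v\in K$, then $\nabla v$ is also uniformly continuous.

\begin{Lemma}\label{le-trace}
For $w\in H^1(\Omega)$ and $0<\ell\le1$ we have
\begin{align}
\|gw\|_2&\lesssim\|g\|_K\|w\|_{H^1},\label{tr1}\\
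\|gw\|_2&\lesssim[g]_\ell\big(\|\nabla w\|_2+\ell^{-1}\|w\|_2\big),\label{tr2}\\
\|gw\|_{L^2(\Omega_\ell(x))}&\lesssim[g]_\ell\|\nabla w\|_{L^2(\Omega_{2\lambda\ell}(x))}+\ell^{-3/2}m_w(\ell)\|g\|_{L^2(\Omega_\ell(x))}.\label{tr3}
\end{align}
\end{Lemma}
\begin{proof}
Extend $g$ by zero and $w$ to $H^1(\R^3)$. Let $U=|g|(-\Delta)^{-1/2}$. The kernel of $UU^*$ is $|g(x)||g(y)|/(4\pi|x-y|)$, so the Cauchy--Schwarz inequality gives
\[
\|UU^*\|_{L^2\to L^2}\le\sup_x\int\frac{|g(y)|^2}{|x-y|}\,dy\lesssim\sum_{j\in\mathbb Z}2^{-j}m_g(2^j)^2\lesssim\|g\|_K^2 .
\]
This proves \eqref{tr1}. By \eqref{K}, $\|g1_{\Omega_\ell(x)}\|_K\lesssim[g]_\ell$. Applying \eqref{tr1} after a cutoff, we obtain
\[
\|gw\|_{L^2(\Omega_\ell(x))}\lesssim[g]_\ell\big(\|\nabla w\|_{L^2(\Omega_{2\ell}(x))}+\ell^{-1}\|w\|_{L^2(\Omega_{2\ell}(x))}\big).
\]
Summing the squares over a cover with bounded overlap yields \eqref{tr2}. Applying the same bound to $w-w_{x,2\ell}$ and using \eqref{poincare} yields \eqref{tr3}.
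\end{proof}

\subsection{Auxiliary estimates}
We begin with the stationary Stokes problem
\begin{equation}\label{stokes}
-\nu\Delta v+\nabla q=f,\qquad\nabla\cdot v=d,\qquad v\in H^2\cap H^1_0,\quad\nabla q\in L^2 .
\end{equation}
For bounded $\Omega$ we use two classical facts \cite[Ch.~IV]{Ga}. If $f\in L^2$ and $d\in H^1$ has mean zero, there is a unique solution, and $\|v\|_{H^2}+\|\nabla q\|_2\lesssim\|(f,\nabla d)\|_2$. If moreover $f=0$ and $d$ is constant on $\Omega_s(x)$, where $s\lesssim1$, the rescaled interior and boundary estimates give
\begin{equation}\label{local}
\|(\nabla^2v,\nabla q)\|_{L^\infty(\Omega_{s/2}(x))}\lesssim s^{-5/2}\|\nabla v\|_{L^2(\Omega_s(x))}\lesssim s^{-3/2}\|\nabla v\|_6 .
\end{equation}

\begin{Lemma}\label{le-stokes}
(i) Solutions of \eqref{stokes} satisfy
\begin{equation}\label{stokes-m}
m_{(\nabla^2v,\nabla q)}(r)\lesssim\sum_{j\ge0}2^{-3j/2}m_{(f,\nabla d)}(2^jr).
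\end{equation}
In particular, $\|(\nabla^2v,\nabla q)\|_K\lesssim\|(f,\nabla d)\|_K$.

(ii) There is a bounded linear operator $\mathcal L$ on $L^2$ with the following property. If $g\in H^1_0$ and $\nabla\cdot g\in H^1$, then $w=\mathcal Lg\in H^2\cap H^1_0$, $\nabla\cdot w=\nabla\cdot g$ and $\|\nabla^2w\|_2\lesssim\|\nabla\nabla\cdot g\|_2$.
\end{Lemma}
\begin{proof}
On $\R^3$ the map $(f,\nabla d)\mapsto(\nabla^2v,\nabla q)$ is bounded on $L^2$ and has a kernel of size $|x-y|^{-3}$. Splitting the data over dyadic annuli gives \eqref{stokes-m}. For (ii), take $\mathcal L=\nabla\Delta^{-1}\nabla\cdot$.

Let $\Omega$ be bounded. Fix $x$ and put $r_j=2^jr$. For $j\ge0$ let $\chi_j$ be a standard cutoff, equal to $1$ on $B_{r_{j+1}}(x)$ and supported in $B_{r_{j+2}}(x)$. Put $\chi_{-1}=0$ and $c_j=d_{x,r_{j+2}}$. Define
\[
f_j=(\chi_j-\chi_{j-1})f,\qquad d_j=\chi_j(d-c_j)-\chi_{j-1}(d-c_{j-1})-c_j',
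\]
where the constant $c'_j$ gives $d_j$ mean zero. For $j\ge1$ these functions vanish once $r_j>\operatorname{diam}\Omega$, and $\sum f_j=f$, $\sum d_j=d$. By \eqref{poincare}, the corresponding solutions satisfy $\|v_j\|_{H^2}+\|\nabla q_j\|_2\lesssim m_{(f,\nabla d)}(r_j)$. We use this bound for $j=0$, and \eqref{local} with $s=r_j$ for $j\ge1$. This gives \eqref{stokes-m}. The bound in $K$ follows by integration, since $\sum2^{-3j/2}2^{j/2}<\infty$.

For (ii), let $w$ solve \eqref{stokes} with data $(0,\nabla\cdot g)$, and let $(z,\pi)$ solve it with data $(w,0)$. Then $\int\nabla w:\nabla z=0$, so
\[
\|w\|_2^2=\int\nabla\pi\cdot w=\int\nabla\pi\cdot g\lesssim\|w\|_2\|g\|_2 .
\]
Thus $g\mapsto w$ extends to $L^2$.
\end{proof}

For the magnetic operator we need the iteration lemma \cite[Ch.~III, Lemma 2.1]{Gi}. Let $0<\gamma_2<\gamma_1$, and let $\Phi\ge0$ be nondecreasing with
\[
\Phi(r)\le C_1\big((r/s)^{\gamma_1}+\theta\big)\Phi(s)+C_2s^{\gamma_2},\qquad 0<r\le s\le s_0 .
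\]
If $\theta\le\theta_0(C_1,\gamma_1,\gamma_2)$, then $\Phi(r)\le C(C_1,\gamma_1,\gamma_2)\big(s_0^{-\gamma_2}\Phi(s_0)+C_2\big)r^{\gamma_2}$.

The next lemma follows the method of \cite{KK1,KK2,Yin}. We give the proof because $R$ is not symmetric.

\begin{Lemma}\label{le-decay}
There is $\alpha=\alpha(\mu,\eta,\Lambda)\in(0,\frac14]$ with the following property. If $R$ is admissible, $w\in H^1(B_s)$, and $\fa_R(w,\varphi)=0$ for all $\varphi\in H^1_0(B_s)$, then
\[
\|\nabla w\|_{L^2(B_r)}\lesssim(r/s)^{1/2+2\alpha}\|\nabla w\|_{L^2(B_s)},\qquad 0<r\le s .
\]
\end{Lemma}
\begin{proof}
By scaling, let $s=1$ and $\|\nabla w\|_{L^2(B_1)}=1$. Put $J=\nabla\times w$ and $d=\nabla\cdot w$. Then $\nabla\times(RJ)=\nabla d$. Hence $d$ is harmonic, and $|d|+|\nabla d|\lesssim1$ on $B_{1/2}$. The field $a(x)=\int_0^1\nabla d(\tau x)\times\tau x\,d\tau$ satisfies $\nabla\times a=\nabla d$ and $|a|\lesssim1$ on $B_{1/2}$. Therefore $RJ=a+\nabla\psi$ there, with $\|\psi\|_{H^1(B_{1/2})}\lesssim1$. Since $\nabla\cdot J=0$,
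\[
\nabla\cdot(R^{-1}\nabla\psi)=-\nabla\cdot(R^{-1}a)\quad\text{in }B_{1/2}.
\]
The matrix $R^{-1}$ is bounded and uniformly elliptic. The De Giorgi--Nash theorem \cite[Theorem 8.24]{GT}, which does not require symmetry, gives $\|\psi\|_{C^{2\alpha}(B_{1/4})}\lesssim1$ for some $\alpha\in(0,\frac14]$. By Caccioppoli's inequality, for $r\le\frac18$,
\[
\|\nabla\psi\|_{L^2(B_r)}\lesssim r^{-1}\|\psi-\psi(0)\|_{L^2(B_{2r})}+\|a\|_{L^2(B_{2r})}\lesssim r^{1/2+2\alpha}.
\]
So $\|(J,d)\|_{L^2(B_r)}\lesssim r^{1/2+2\alpha}$ for all $r\le1$. Finally, $\Delta w=\nabla d-\nabla\times J$. Comparing $w$ on $B_\tau$ with the harmonic function having the same boundary values, we find
\[
\|\nabla w\|_{L^2(B_r)}\lesssim(r/\tau)^{3/2}\|\nabla w\|_{L^2(B_\tau)}+\tau^{1/2+2\alpha},\qquad r\le\tau\le1 .
\]
The iteration lemma concludes the proof.
\end{proof}

\begin{Lemma}\label{le-elliptic}
Let $R$ be admissible and $0<\ell\le1$. If $w\in V$ satisfies $\fa_R(w,\varphi)=\int G:\nabla\varphi+k\cdot\varphi$ for all $\varphi\in V$, then
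\[
[\nabla w]_\ell\lesssim M:=[G]_\ell+\ell^{1/2}m_k(\ell)+\ell^{-1/2}m_{\nabla w}(\ell)+\ell^{-3/2}m_w(\ell).
\]
\end{Lemma}
\begin{proof}
Suppose first that the equation holds on a full ball $B_s$. By the Lax--Milgram theorem, it has a solution $w'\in H^1_0(B_s)$ with $\|\nabla w'\|_2\lesssim\|G\|_{L^2(B_s)}+s\|k\|_{L^2(B_s)}$. Lemma \ref{le-decay} applied to $w-w'$ gives, for concentric balls,
\begin{equation}\label{camp}
\|\nabla w\|_{L^2(B_r)}\lesssim(r/s)^{1/2+2\alpha}\|\nabla w\|_{L^2(B_s)}+\|G\|_{L^2(B_s)}+s\|k\|_{L^2(B_s)} .
\end{equation}
For $s\le\ell$ the last two terms are $\lesssim Ms^{1/2}(s/\ell)^\alpha$. For any fixed $\theta\in(0,1)$, the iteration lemma gives
\begin{equation}\label{goal}
\|\nabla w\|_{L^2(\Omega_r(x))}\le C_\theta Mr^{1/2}(r/\ell)^\alpha,\qquad r\le\theta\ell/8,
\end{equation}
whenever $\operatorname{dist}(x,\partial\Omega)\ge\theta\ell/8$.

Now let $x_0\in\partial\Omega$. After a rotation, choose a smooth chart $\Psi$ from an upper half ball onto a neighborhood of $x_0$ in $\Omega$, with $\Psi(0)=x_0$ and $\nabla\Psi(0)=I$. Its size and bounds are uniform in $x_0$. Put $\tilde w=(\nabla\Psi)^{-1}w\circ\Psi$, and transform the test fields in the same way. Tangency becomes $\tilde w_3=0$ on $\{y_3=0\}$, and $(\nabla w)\circ\Psi=\nabla\tilde w+O(|y||\nabla\tilde w|+|\tilde w|)$. Hence $\tilde w$ solves an equation of the same form on the half ball, with $\tilde R=R\circ\Psi$ and
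\[
|\tilde G|\lesssim|G\circ\Psi|+|y||\nabla\tilde w|+|\tilde w|,\qquad|\tilde k|\lesssim|k\circ\Psi|+|G\circ\Psi|+|\nabla\tilde w|+|\tilde w| .
\]
With $\sigma=\operatorname{diag}(1,1,-1)$, extend these functions by
\[
(\tilde w,\tilde k)(\sigma y)=(\sigma\tilde w,\sigma\tilde k)(y),\qquad(\tilde R,\tilde G)(\sigma y)=(\sigma\tilde R\sigma,\sigma\tilde G\sigma)(y).
\]
Then $\tilde w\in H^1$ and $\tilde R$ is admissible. The equation holds on the full ball, since testing there with $\varphi$ amounts to testing on the half ball with the tangent field $\varphi(y)+\sigma\varphi(\sigma y)$.

Let $\theta$ be small and $B_s(y)\subset B_{\theta\ell}(0)$. Then $\|\tilde k\|_{L^2(B_s(y))}\lesssim\ell^{-1/2}M$, and by Sobolev's inequality
\[
\|\tilde w\|_{L^2(B_s(y))}\lesssim s\|\tilde w\|_{L^6(B_{\theta\ell}(0))}\le C_\theta s\ell^{1/2}M .
\]
So \eqref{camp} shows that $\Phi(r)=\|\nabla\tilde w\|_{L^2(B_r(y))}$ satisfies
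\[
\Phi(r)\le C\big((r/s)^{1/2+2\alpha}+\theta\big)\Phi(s)+C_\theta Ms^{1/2}(s/\ell)^\alpha ,
\]
with $C$ independent of $\theta$. Fix $\theta$ small enough for the iteration lemma, and apply it for $|y|\le\theta\ell/2$ with $s_0=\theta\ell/2$. This proves \eqref{goal} at the remaining points $x$. For $\theta\ell/8\le r\le\ell$ the bound follows from $m_{\nabla w}(\ell)\le\ell^{1/2}M$.
\end{proof}

\subsection{Function spaces}
Let $t_k=2^{-k}T$ and $I_k=(t_k/2,t_k]$ for $k\ge0$. For the velocity equation we use, with $i=1,2$,
\begin{gather*}
\|f\|_{N_i}=\Big\|\big(\|t^{1/4}f\|_{L^2(I_k\times\Omega)}\big)_k\Big\|_{\ell^i},\qquad \|f\|_{\cK}=\sum_kt_k\sup_{t\in I_k}\|f(t)\|_K,\\
\|f\|_{\cN}=\|(f,Df)\|_{N_1}+\|f\|_{\cK},\qquad \|(v,q)\|_{S_i}=\|(v_t,\nabla^2v,\nabla q,t^{-1/2}\nabla v)\|_{N_i},\\
\|(v,q)\|_{\cV}=\|(v,q)\|_{S_1}+\|(Dv,Dq)\|_{S_1}+\|(v_t,\nabla^2v,\nabla q)\|_{\cK}+T^{1/4}\|v\|_{L^\infty L^2}.
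\end{gather*}
Here $v(t)\in H^2\cap H^1_0$, and $q$ is taken modulo functions of time. We abbreviate $\|(v,q)\|_\cV$ to $\|v\|_\cV$. Note that $N_1\subset N_2\subset L^1L^2$.

For the magnetic equation we use
\begin{gather*}
\|G\|_{\cC}=\|G\|_{L^2L^2}+\sup_{x,\ \tau\le T}\tau^{-3/4}\|G\|_{L^2((0,\tau)\times\Omega_{\sqrt\tau}(x))},\\
\|G\|_{\cY}=\|(G,DG)\|_{\cC}+\sup_t[G(t)]_{\sqrt t},\qquad \|w\|_{\cE}=\sup_tt^{-3/4}m_{w(t)}(\sqrt t),\\
\|w\|_{\cW}=\sup_t\|w(t)\|_{L^2\cap L^\infty}+\|Dw\|_{\cE}+\|\nabla w\|_{\cY},\qquad w\in L^2(0,T;V).
\end{gather*}
The spaces $\cV$ and $\cW$ are complete. The deformation gradient will lie in the Banach algebra with norm
\[
\|a\|_{\cA}=\sup_t\big(\|(a,Da)\|_\infty+\|(\nabla a,\nabla Da)\|_K\big).
\]
To obtain bounds at a fixed time we use the one dimensional Sobolev inequality: for a Hilbert space $Z$ and $I=(\tau/2,\tau]$,
\begin{equation}\label{time}
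\sup_I\|w\|_Z\lesssim\tau^{-1/2}\|(w,Dw)\|_{L^2(I;Z)} .
\end{equation}

The data enter through the quantities
\begin{gather*}
\omega_u(T)=\int_0^{\sqrt T}\frac{\mathsf k(s)}{s^{3/2}}\,ds,\qquad \mathsf k(s)=\inf_{u'\in H^1_{0,\sigma}}\big(\|u_0-u'\|_2+s\|u'\|_{H^1}\big),\\
\omega_b(T)=\inf_{b'\in V\cap W^{1,\infty}}\big(\|b_0-b'\|_{L^2\cap L^\infty}+\sqrt T\|\nabla b'\|_{L^2\cap L^\infty}\big).
\end{gather*}
We take $\omega_u(1)$ as the norm of $B^{1/2}_\sigma$. Then $T^{1/4}\|u_0\|_2\le\omega_u(T)\to0$ as $T\to0$, and
\begin{equation}\label{interp}
\|u_0\|_{B^{1/2}_\sigma}\lesssim\|u_0\|_2^{1/2}\|u_0\|_{H^1}^{1/2}.
\end{equation}
Taking $b'=0$ shows that $\omega_b(T)\le\|b_0\|_{L^2\cap L^\infty}$. Also $\omega_b(T)\to0$ as $T\to0$, because $b_0$ can be approximated in $L^2\cap L^\infty$ by smooth tangent fields: one mollifies a continuous extension and cuts off the normal component near $\partial\Omega$. The field $b'$ need not be divergence free.

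\section{A priori estimate and existence}

Let $X$ be the flow of $u$ and $(v,q,\beta)=(u,p,b)\circ X$. Then $\rho\circ X=\rho_0$ and
\[
X=\mathrm{id}+\int_0^tv,\qquad F:=\nabla X=I+\int_0^t\nabla v .
\]
Let $A$ be the cofactor matrix of $F$, and let $\nabla_A=(\partial^A_i)$ with $\partial^A_i=A_{ik}\partial_k$. By the Piola identity, $\partial_kA_{ik}=0$. If $\det F=1$, then $\nabla_A$ is the Eulerian gradient. We solve
\begin{equation}\label{Lv}
\rho_0v_t-\nu\,\partial_i^A\partial_i^Av+\nabla_Aq=(\nabla_A\times\beta)\times\beta,\qquad\nabla_A\cdot v=0,
\end{equation}
together with, for all $\varphi\in V$,
\begin{multline}\label{Lb}
\langle\beta_t,\varphi\rangle+\int R(\rho_0,\beta)(\nabla_A\times\beta)\cdot\nabla_A\times\varphi+(\nabla_A\cdot\beta)(\nabla_A\cdot\varphi)\\
=-\int\beta_j\,v\cdot\partial^A_j\varphi ,
\end{multline}
and $(v,\beta)(0)=(u_0,b_0)$. We have added the divergence term to make \eqref{Lb} coercive on $V$; it will turn out to vanish. We measure the magnetic field by
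\[
\mathsf d(\beta)=\sup_t\|\beta(t)-b_0\|_{L^2\cap L^\infty}+\|D\beta\|_\cE+\|\nabla\beta\|_\cY .
\]

\begin{Theorem}\label{thm-priori}
There is $\eps_0\in(0,1)$, depending only on $\Omega,\nu,\mu,\eta,\rho_*,\rho^*,\Lambda$, with the following property. If $T^{1/4}+\omega_u(T)+\omega_b(T)\le\eps_0$, then \eqref{Lv}--\eqref{Lb} has a solution in $\cV\times\cW$ with $|F-I|\le\frac12$ and
\begin{equation}\label{priori}
\|v\|_\cV+\mathsf d(\beta)\lesssim\omega_u(T)+\omega_b(T),\qquad\|v\|_\cV\lesssim\omega_u(T)+T^{1/4}.
\end{equation}
\end{Theorem}

We freeze the coefficients at $t=0$ and write the system as
\begin{gather}
\rho_0v_t-\nu\Delta v+\nabla q=f,\qquad\nabla\cdot v=\nabla\cdot g,\label{S}\\
\langle\beta_t,\varphi\rangle+\fa_{R_0}(\beta,\varphi)=\int G:\nabla\varphi\qquad\forall\varphi\in V.\label{M}
\end{gather}
Here $G$ collects the remaining terms of \eqref{Lb}, and
\[
f=\nu\partial_k\big((A^TA-I)_{kl}\partial_lv\big)+(I-A)\nabla q+(\nabla_A\times\beta)\times\beta,\qquad g=(I-A^T)v .
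\]
We have $g(0)=0$, and $\nabla\cdot g=(I-A):\nabla v$ by the Piola identity. Let $Q$ denote any polynomial in $F$, and $P$ any polynomial in $F$ that vanishes at $F=I$. Omitting indices, $f$, $g_t$ and $\nabla\nabla\cdot g$ are finite sums of terms
\begin{equation}\label{terms-f}
\nabla(P\nabla v),\qquad P\nabla q,\qquad Pv_t,\qquad Qv\nabla v,\qquad Q\beta\nabla\beta .
\end{equation}
Likewise $G$ is a finite sum, with bounded coefficients independent of time, of terms
\begin{equation}\label{terms-G}
P\nabla\beta,\qquad P\beta\nabla\beta,\qquad(\beta-b_0)\nabla\beta,\qquad Q\beta v .
\end{equation}

The next two lemmas treat the linear problems \eqref{M} and \eqref{S}. In both we use the following observation. Suppose that $z_t+Lz=h$, where $L$ does not depend on time and $h,Dh$ are integrable in time. Then
\begin{equation}\label{commute}
Dz\ \text{ is the solution $y$ of }\ y_t+Ly=Dh+z_t,\quad y(0)=0 .
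\end{equation}
Indeed, $th(t)=\int_0^t(h+Dh)$. It follows that both $\int_0^ty$ and $tz-\int_0^tz$ solve $Y_t+LY=\int_0^t(Dh+z_t)$ with $Y(0)=0$. They coincide by uniqueness for the linear problem.

\begin{Lemma}\label{le-M}
Let $w_0\in L^2\cap L^\infty$ and $G\in\cY$. The solution $w\in C([0,T];L^2)\cap L^2(0,T;V)$ of \eqref{M} with $w(0)=w_0$ satisfies
\[
\|w\|_\cW\lesssim M:=\|w_0\|_{L^2\cap L^\infty}+\|G\|_\cY .
\]
If $w_0=b_0$, then $\mathsf d(w)\lesssim\omega_b(T)+\|G\|_\cY$.
\end{Lemma}
\begin{proof}
By \eqref{gaffney}, the Galerkin method gives a unique solution. Fix $x_0$ and $\tau\le T$. Let $\phi=e^{-|x-x_0|/\sqrt\tau}$ or $\phi=1$. Then $|\nabla\phi|\le\tau^{-1/2}\phi$, and \eqref{gaffney} applied to $\phi w$ yields
\[
\fa_{R_0}(w,\phi^2w)\ge c\|\phi\nabla w\|_2^2-C\tau^{-1}\|\phi w\|_2^2 .
\]
Test \eqref{M} with $\phi^2w$ and apply Gr\"onwall's inequality on $(0,\tau)$:
\[
\sup_{t\le\tau}\|\phi w\|_2^2+\int_0^\tau\|\phi\nabla w\|_2^2\lesssim\|\phi w_0\|_2^2+\int_0^\tau\|\phi G\|_2^2 .
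\]
For the exponential weight, summing over balls of radius $\sqrt\tau$ bounds the right side by $C\tau^{3/2}(\|w_0\|_\infty^2+\|G\|_\cC^2)$. Hence
\begin{equation}\label{M0}
\|w\|_{L^\infty L^2}+\|w\|_\cE+\|\nabla w\|_\cC\lesssim\|w_0\|_{L^2\cap L^\infty}+\|G\|_\cC .
\end{equation}

Write $\fa_{R_0}(w,\varphi)=\int\mathcal R\nabla w:\nabla\varphi$, where the tensor $\mathcal R$ is bounded and independent of time. By \eqref{commute}, $Dw$ solves \eqref{M} with zero data and source $DG+G-\mathcal R\nabla w$. So \eqref{M0} gives
\[
\|Dw\|_{L^\infty L^2}+\|Dw\|_\cE+\|\nabla Dw\|_\cC\lesssim M .
\]
By \eqref{time} we then have $m_{\nabla w(t)}(\sqrt t)\lesssim t^{1/4}M$. For a.e.\ $t$, apply Lemma \ref{le-elliptic} with $\ell=\sqrt t$ and $k=-t^{-1}Dw(t)$. Since $\ell^{1/2}m_k(\ell)\le\|Dw\|_\cE$, we get $[\nabla w(t)]_{\sqrt t}\lesssim M$. Then \eqref{morrey} gives $\|w(t)\|_\infty\lesssim M$, which proves the first claim.

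For the second, let $b'\in V\cap W^{1,\infty}$. The field $w-b'$ solves \eqref{M} with data $b_0-b'$ and source $G-\mathcal R\nabla b'$. Moreover $\|\nabla b'\|_\cY\lesssim\sqrt T\|\nabla b'\|_{L^2\cap L^\infty}$. Apply the first claim and minimize over $b'$.
\end{proof}

Before turning to \eqref{S} we record some embeddings. Let $a_k$ be the contribution of $I_k$ to $\|(v,q)\|_{S_1}+\|(Dv,Dq)\|_{S_1}$. For $t\in I_k$,
\begin{equation}\label{point}
\begin{split}
t^{1/4}\|(\nabla v,\nabla Dv)\|_2+t^{3/4}\|(v_t,\nabla^2v)\|_2&\lesssim a_k,\\
t^{1/2}\|v\|_\infty+t^{5/4}\|v_t\|_6+t\|v_t\|_K+\|(v,Dv)\|_{L^2(I_k;L^\infty)}&\lesssim a_k .
\end{split}
\end{equation}
The bound for $\nabla Dv$ comes from $\frac d{dt}\|\nabla Dv\|_2^2=-2\int(Dv)_t\cdot\Delta Dv$. The rest of the first line is \eqref{time}. The second line follows from \eqref{GN}, Sobolev's inequality and \eqref{K}.

\begin{Lemma}\label{le-S}
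Suppose that $g(0)=0$ and $g(t)\in H^1_0$ for a.e.\ $t$. Whenever the right side of \eqref{S1} is finite, \eqref{S} has a unique solution in $S_i$ with $v(0)=u_0$, and
\begin{align}
\|(v,q)\|_{S_i}&\lesssim\omega_u(T)+\|(f,g_t,\nabla\nabla\cdot g)\|_{N_i},\qquad i=1,2,\label{S1}\\
\|(v,q)\|_{\cV}&\lesssim\omega_u(T)+\|(f,g_t,\nabla\nabla\cdot g)\|_{\cN}.\label{S2}
\end{align}
\end{Lemma}
\begin{proof}
Let $w=\mathcal Lg$. Lemma \ref{le-stokes}(ii) bounds $w_t$ and $\nabla^2w$ in $N_i$. Since $w(0)=0$,
\[
\|t^{-3/4}w\|_{L^2(I_k\times\Omega)}\lesssim\sum_{j\ge k}2^{-(j-k)/4}\|t^{1/4}w_t\|_{L^2(I_j\times\Omega)} .
\]
Together with \eqref{GN} this gives
\begin{equation}\label{hardy}
\|t^{-1/2}\nabla w\|_{N_i}\lesssim\|(w_t,\nabla^2w)\|_{N_i}.
\end{equation}

The field $z=v-w$ must be divergence free, with force $f'=f-\rho_0w_t+\nu\Delta w$. Give $L^2_\sigma$ the inner product $\int\rho_0z\cdot z'$. Let $S\ge0$ be the self-adjoint operator of the form $\nu\int\nabla z:\nabla z'$ on $H^1_{0,\sigma}$. The relation $Sz=y$ means that $-\nu\Delta z+\nabla\pi=\rho_0y$ for some $\pi$. Hence $S$ has domain $H^2\cap H^1_{0,\sigma}$, and $\|\nabla^2z\|_2\lesssim\|Sz\|_2$. The problem becomes
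\[
z_t+Sz=h,\qquad z(0)=u_0,
\]
where $h(t)\in L^2_\sigma$ represents the functional $z'\mapsto\int f'(t)\cdot z'$. Uniqueness follows from the energy identity. The pressure is recovered from $\nabla q=f-\rho_0v_t+\nu\Delta v$.

Put $e(z)=\|z_t\|_2+\|Sz\|_2+t^{-1/2}\|\nabla z\|_2$. By the spectral theorem, $e(e^{-tS}u_0)\lesssim t^{-1}\mathsf k(\sqrt t)$. So the free evolution contributes at most $C\sum_kt_k^{-1/4}\mathsf k(\sqrt{t_k})\lesssim\omega_u(T)$. Let $z_j$ be the solution with zero data and source $h1_{I_j}$, and let $h_j=\|h\|_{L^2(I_j\times\Omega)}$. It vanishes for $t\le t_j/2$. Testing with $Sz_j$ and with $z_j$ gives
\[
\|(\partial_tz_j,Sz_j)\|_{L^2L^2}+\|\nabla z_j\|_{L^\infty L^2}\lesssim h_j,\qquad\|z_j(t_j)\|_2\lesssim t_j^{1/2}h_j .
\]
For $t\ge2t_j$ the spectral theorem gives $e(z_j)\lesssim t^{-1}t_j^{1/2}h_j$. Therefore
\[
\|t^{1/4}e(z_j)\|_{L^2(I_k)}\lesssim2^{-(j-k)/4}\,t_j^{1/4}h_j,\qquad k\le j .
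\]
Young's inequality for sequences proves \eqref{S1}.

For \eqref{S2}, the field $Dw$ is estimated in the same way as $w$. By \eqref{commute}, $Dz$ has zero data and source $Dh+z_t\in N_1$. This bounds $\|(Dv,Dq)\|_{S_1}$. Then \eqref{point} bounds $\|v_t\|_\cK$. Lemma \ref{le-stokes}(i), with force $f-\rho_0v_t$, bounds $\|(\nabla^2v,\nabla q)\|_\cK$. Finally, $\|v\|_{L^\infty L^2}\le\|u_0\|_2+\|v_t\|_{L^1L^2}$.
\end{proof}

\begin{Lemma}\label{le-product}
Multiplication by an element of $\cA$, or by a bounded function independent of time, is bounded on $\cN$ and on $\cY$. Moreover,
\begin{gather}
\|F-I\|_\cA+\|v\|_\cY\lesssim\|v\|_\cV,\qquad\|G\|_\cN\lesssim T^{1/4}\|G\|_\cY,\label{p1}\\
\|\nabla a\nabla v\|_\cN\lesssim\|a\|_\cA\|v\|_\cV,\qquad\|v'\nabla v\|_\cN\lesssim\|v'\|_\cV\|v\|_\cV,\label{p2}\\
\|wG\|_\cY\lesssim\big(\|w\|_{L^\infty L^\infty}+\|Dw\|_\cE+\|\nabla Dw\|_\cC\big)\|G\|_\cY.\label{p3}
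\end{gather}
\end{Lemma}
\begin{proof}
The first statement is the Leibniz rule for $D$. Since $DF=t\nabla v$, \eqref{morrey} gives
\[
\|F-I\|_\cA\lesssim\int_0^T\|\nabla^2v\|_K\,dt+\sup_tt\|\nabla^2v\|_K\lesssim\|\nabla^2v\|_\cK .
\]
Next,
\[
\|v\|_\cY\lesssim\|(v,Dv)\|_{L^2L^2\cap L^2L^\infty}+\sup_t\sqrt t\|v\|_\infty\lesssim\|v\|_\cV
\]
by \eqref{point}. By \eqref{time}, $\|G(t)\|_2\lesssim t^{-1/2}\|G\|_\cY$. Then \eqref{K} with $\ell=\sqrt t$ gives $\|G(t)\|_K\lesssim t^{-3/4}\|G\|_\cY$. As $\sum t_k^{1/4}\lesssim T^{1/4}$, \eqref{p1} follows.

For the first bound in \eqref{p2}, use \eqref{tr1} and \eqref{morrey}:
\begin{gather*}
\|(\nabla a\nabla v,D(\nabla a\nabla v))\|_2\lesssim\|a\|_\cA\|(\nabla v,\nabla Dv)\|_{H^1},\\
\|\nabla a\nabla v\|_K\lesssim\|a\|_\cA\|\nabla^2v\|_K .
\end{gather*}
For the second, put $v',Dv'$ in $L^2(I_k;L^\infty)$ and $t^{1/4}(\nabla v,\nabla Dv)$ in $L^\infty(I_k;L^2)$, by \eqref{point}. For the $\cK$ norm, \eqref{K}, \eqref{GN} and \eqref{point} give $t\|v'\|_\infty\|\nabla v\|_K\lesssim\|v'\|_\cV\,a_k$ on $I_k$.

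In \eqref{p3}, only $\|G\,Dw\|_\cC$ needs attention. Fix $x$ and $t\le\tau$. Cover $\Omega_{\sqrt\tau}(x)$ by sets $\Omega_{\sqrt t}(x_i)$ with $\sqrt t$-separated centers in $\Omega_{\sqrt\tau}(x)$. Summing the squares of \eqref{tr3}, we get
\[
\int_{\Omega_{\sqrt\tau}(x)}|G\,Dw|^2\lesssim\|G\|_\cY^2\int_{\Omega_{3\lambda\sqrt\tau}(x)}|\nabla Dw|^2+\|Dw\|_\cE^2\int_{\Omega_{2\sqrt\tau}(x)}|G|^2 .
\]
The same holds with all three sets replaced by $\Omega$. Integrating in $t$ proves \eqref{p3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-priori}]
Given $(v,q,\beta)\in\cV\times\cW$, form $f,g,G$. Let $(\tilde v,\tilde q,\tilde\beta)$ solve \eqref{S}--\eqref{M} with these sources and with data $(u_0,b_0)$. Suppose that $\|v\|_\cV+\mathsf d(\beta)\le\eps\le1$. Then $\|P\|_\cA\lesssim\|v\|_\cV$ and $\|Q\|_\cA\lesssim1$. By \eqref{p3}, multiplication by $\beta-b_0$ has norm $\lesssim\mathsf d(\beta)$ on $\cY$, so multiplication by $\beta$ has norm $\lesssim1$. Apply Lemma \ref{le-product} to \eqref{terms-f} and \eqref{terms-G}, estimating $Q\beta\nabla\beta$ first in $\cY$. Lemmas \ref{le-M} and \ref{le-S} then give, with some $C_0\ge1$,
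\begin{equation}\label{map}
\begin{split}
\|\tilde v\|_\cV&\le C_0\big(\omega_u(T)+\eps\|v\|_\cV+T^{1/4}\mathsf d(\beta)\big),\\
\mathsf d(\tilde\beta)&\le C_0\big(\omega_b(T)+\|v\|_\cV+\eps\,\mathsf d(\beta)\big).
\end{split}
\end{equation}
All terms are multilinear. Changing one factor at a time, we find for the difference of two such triples
\begin{align*}
\|\delta\tilde v\|_\cV&\le C_0\big((\eps+T^{1/4})\|\delta v\|_\cV+T^{1/4}\|\delta\beta\|_\cW\big),\\
\|\delta\tilde\beta\|_\cW&\le C_0\big(\|\delta v\|_\cV+\eps\|\delta\beta\|_\cW\big).
\end{align*}

The velocity enters the magnetic estimate without a small factor, so we give it the weight $\kappa=4C_0$. Choose $\eps\le1/(8\kappa C_0)$ so small that $\|v\|_\cV\le\eps$ implies $|F-I|\le\frac12$. Let $\eps_0\le\eps/(4\kappa C_0)$. Then
\[
\kappa\|\tilde v\|_\cV+\mathsf d(\tilde\beta)\le\kappa C_0\big(\omega_u(T)+\omega_b(T)\big)+\tfrac12\big(\kappa\|v\|_\cV+\mathsf d(\beta)\big).
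\]
Thus the map preserves the closed set $\{\kappa\|v\|_\cV+\mathsf d(\beta)\le\eps\}$. This set contains the solution of \eqref{S}--\eqref{M} with zero sources. On it, the map contracts the norm $\kappa\|\cdot\|_\cV+\|\cdot\|_\cW$ by the factor $\frac12$. Its fixed point solves \eqref{Lv}--\eqref{Lb}, and \eqref{priori} follows from the last display and \eqref{map}.
\end{proof}

Suppose we keep $R_0$ and $\mathsf d$, but start \eqref{S}--\eqref{M} from nearby data $(u_0',b_0')$. The map then changes by $O(\|u_0'-u_0\|_{B^{1/2}_\sigma}+\|b'_0-b_0\|_{L^2\cap L^\infty})$ and still preserves the same set. So the solution depends on the data in a locally Lipschitz way, with values in $\cV\times\cW$.

\begin{Lemma}\label{le-euler}
The solution in Theorem \ref{thm-priori} defines a strong solution of \eqref{HMHD}--\eqref{bc} that satisfies \eqref{energy}.
\end{Lemma}
\begin{proof}
Extend $v$ by zero outside $\Omega$. Since $|F-I|\le\frac12$, the map $X(t)$ is a bi-Lipschitz bijection of $\R^3$ fixing $\R^3\setminus\Omega$. By \eqref{osc} it is a $C^1$ diffeomorphism of $\overline\Omega$. It preserves volume, because $\partial_t\det F=\nabla_A\cdot v=0$. Define $(\rho,u,p,b)=(\rho_0,v,q,\beta)\circ X^{-1}$. The density equation, the momentum equation and $\nabla\cdot u=0$ follow by change of variables. We have
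\[
(\nabla^2u)\circ X=\nabla_A\nabla_Av,\qquad u_t\circ X=v_t-v\cdot\nabla_Av,\qquad(\nabla p)\circ X=\nabla_Aq .
\]
These belong to $N_1$ by Lemma \ref{le-product}. By \eqref{morrey}, $\|\nabla u\|_\infty$ is integrable and $t\|\nabla u\|_\infty$ is bounded. So $u$ has the regularity in Definition \ref{def}.

Let $\varphi\in V$. Since $X$ fixes $\partial\Omega$ pointwise, $\varphi\circ X\in L^\infty(0,T;V)$. Its time derivative is $(u\cdot\nabla\varphi)\circ X\in L^1L^2$. We may therefore test \eqref{Lb} with $\varphi\circ X$, which gives
\begin{equation}\label{eul}
\frac d{dt}\int b\cdot\varphi+\fa_{R(\rho,b)}(b,\varphi)=\int(u_jb_i-u_ib_j)\partial_j\varphi_i=\int(u\times b)\cdot\nabla\times\varphi .
\end{equation}
Given $\zeta\in C_c^\infty((0,T)\times\Omega)$, solve $\psi_t+\Delta\psi=\zeta$ with $\psi(T)=0$ and $\partial_n\psi=0$. Test \eqref{eul} with $\nabla\psi$. Since $b_0\in L^2_\sigma$, we obtain $\iint(\nabla\cdot b)\zeta=0$. So $\nabla\cdot b=0$ and $b(t)\in L^2_\sigma$. Now \eqref{weak} holds for $\varphi\in V$, and trivially for gradients of $H^2$ functions. These fields span $H^1$.

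Finally, multiply \eqref{Lv} by $v$, test \eqref{eul} with $b$, and add. The Hall term vanishes and the two coupling terms cancel, which gives \eqref{energy}.
\end{proof}

\section{Uniqueness and continuity}

A strong solution in the sense of Definition \ref{def} is not assumed to have a continuous magnetic field, or to lie in the spaces of Section 3. We therefore compare solutions in weaker norms.

\begin{Theorem}\label{thm-unique}
For data as in Theorem \ref{thm}, any two strong solutions coincide on some interval $[0,\tau]$ with $\tau>0$.
\end{Theorem}
\begin{proof}
Let $(\rho,u,p,b)$ be a strong solution. It suffices to show that, for all small $\tau$, it agrees with the solution $(\bar v,\bar q,\bar\beta)$ that Theorem \ref{thm-priori} provides for $T=\tau$. In this proof constants may depend on $(u,b)$, norms are taken over $(0,\tau)$, and $o(1)$ refers to $\tau\to0$. By \eqref{priori}, $\|\bar v\|_\cV+\mathsf d(\bar\beta)=o(1)$.

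\emph{Lagrangian variables.} Since $u\in L^1W^{1,\infty}$ vanishes on $\partial\Omega$, its flow $X$ is bi-Lipschitz, preserves volume and fixes $\partial\Omega$. Also $\rho\circ X=\rho_0$. From $F_t=(\nabla u\circ X)F$ and Gr\"onwall's inequality,
\[
\|F-I\|_{L^\infty L^\infty}=o(1),\qquad\|\nabla F(t)\|_2\lesssim\int_0^t\|\nabla^2u\|_2\lesssim t^{1/4}.
\]
Let $(v,q,\beta)=(u,p,b)\circ X$. Then $t^{1/4}\|\nabla^2v\|_2\lesssim t^{1/4}\|\nabla^2u\|_2+t^{1/2}\|\nabla u\|_\infty$. Using the momentum equation for $v_t$, we see that $v_t,\nabla^2v,\nabla q\in N_2$. Equations \eqref{Lv}--\eqref{Lb} hold; the second follows by testing \eqref{weak} with $\varphi\circ X^{-1}$.

Write $\delta v=v-\bar v$, and similarly for the other quantities. Set
\[
\mathsf V=\|(\delta v,\delta q)\|_{S_2},\qquad\mathsf W=\|\nabla\delta\beta\|_{L^2L^2}+\|t^{-1/2}\delta\beta\|_{L^2L^2}.
\]
By \eqref{hardy}, $\mathsf V<\infty$. We have $\langle\delta\beta_t,\varphi\rangle=\int H:\nabla\varphi$ for some $H\in L^2L^2$, and $\delta\beta(0)=0$. Hence $\|\delta\beta(t)\|_2^2=\int\nabla\delta\beta(t):\int_0^tH$ for a.e.\ $t$. Hardy's inequality in time gives
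\begin{equation}\label{hardy2}
\|t^{-1/2}\delta\beta\|_{L^2L^2}^2\le2\|\nabla\delta\beta\|_{L^2L^2}\|H\|_{L^2L^2},
\end{equation}
so $\mathsf W<\infty$ too. Integration in time yields
\[
\|\delta v\|_2+\|\nabla\delta F\|_2+t^{-1/2}\|\delta F\|_2\lesssim t^{1/4}\mathsf V .
\]
Since $|\nabla\delta P|\lesssim|\nabla\delta F|+|\delta F||\nabla\bar F|$, \eqref{tr1} gives $\|\delta P\|_{H^1}\lesssim t^{1/4}\mathsf V$. Finally, \eqref{tr2} with $\ell=\sqrt t$ and \eqref{p1} give
\begin{equation}\label{key}
\big\|(|\delta\beta|+|\delta F|)(|\nabla\bar\beta|+|\bar v|)\big\|_{L^2L^2}\le o(1)(\mathsf V+\mathsf W).
\end{equation}

\emph{The magnetic field.} Subtract the two equations \eqref{Lb}, keeping $\beta$ in the principal part:
\[
\langle\delta\beta_t,\varphi\rangle+\fa_{R(\rho_0,\beta)}(\delta\beta,\varphi)=\int G':\nabla\varphi,
\]
where
\[
|G'|\lesssim|F-I||\nabla\delta\beta|+(|\delta\beta|+|\delta F|)(|\nabla\bar\beta|+|\bar v|)+|\delta v| .
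\]
By \eqref{key}, $\|G'\|_{L^2L^2}\le o(1)(\mathsf V+\mathsf W)$. Test with $\delta\beta$. The Hall part of the form vanishes, so \eqref{gaffney} and Gr\"onwall's inequality give $\|\nabla\delta\beta\|_{L^2L^2}\lesssim\|G'\|_{L^2L^2}$. Since $\beta$ is bounded, we may take $|H|\lesssim|G'|+|\nabla\delta\beta|$ in \eqref{hardy2}. Therefore $\mathsf W\le o(1)(\mathsf V+\mathsf W)$.

\emph{The velocity.} By \eqref{S1} with $i=2$ and zero data, it remains to bound the differences of the terms \eqref{terms-f} in $N_2$. The function
\[
\phi(t)=t^{1/2}\big(\|(\nabla v,\nabla\bar v)\|_\infty+\|(\bar v_t,\nabla^2\bar v,\nabla\bar q)\|_K\big)
\]
has $\|\phi\|_{L^2(0,\tau)}=o(1)$. The differences of the first three terms are sums of
\[
P\,(\nabla^2\delta v,\nabla\delta q,\delta v_t),\quad\nabla\bar P\,\nabla\delta v,\quad\delta P\,(\nabla^2\bar v,\nabla\bar q,\bar v_t),\quad\nabla\delta P\,\nabla v .
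\]
The first two of these are $o(1)\mathsf V$ in $N_2$, by \eqref{tr1} and $\|P\|_{L^\infty L^\infty}+\|\bar P\|_\cA=o(1)$. For the last two, \eqref{tr1} and the bound on $\delta P$ show that $t^{1/4}$ times the $L^2$ norm is $\lesssim\phi(t)\mathsf V$. Next,
\[
|\delta(Qv\nabla v)|\lesssim|\delta v||\nabla v|+|\bar v||\nabla\delta v|+|\delta F||\bar v||\nabla\bar v| .
\]
Since $\sup_tt^{1/2}\|\bar v\|_\infty=o(1)$, this gives
\[
t^{1/4}\|\delta(Qv\nabla v)\|_2\lesssim\phi(t)\mathsf V+o(1)\,t^{-1/4}\|\nabla\delta v\|_2 .
\]
Lastly, $|\delta(Q\beta\nabla\beta)|\lesssim|\nabla\delta\beta|+(|\delta\beta|+|\delta F|)|\nabla\bar\beta|$. By \eqref{key}, its norm in $N_2$ is $\lesssim\tau^{1/4}(\mathsf V+\mathsf W)$.

Altogether $\mathsf V+\mathsf W\le o(1)(\mathsf V+\mathsf W)$. Hence $\mathsf V=\mathsf W=0$ for small $\tau$. The flows then coincide, and so do the Eulerian solutions.
\end{proof}

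\begin{proof}[Proof of Theorem \ref{thm}]
Existence and \eqref{energy} follow from Theorem \ref{thm-priori} and Lemma \ref{le-euler}, since $\omega_u(T)+\omega_b(T)\to0$. By \eqref{morrey} and \eqref{point},
\begin{equation}\label{smooth}
t^{\alpha/2}\|b(t)\|_{C^\alpha}+t^{1/4}\|u(t)\|_{H^1}\lesssim1 .
\end{equation}
This holds for every $t\in(0,T]$ by continuity in $L^2$. So the solution satisfies the hypotheses of Theorem \ref{thm} at each time. The restriction of a strong solution to $[t_1,T]$ is again a strong solution. Applying Theorem \ref{thm-unique} at the last time of agreement proves uniqueness on $[0,T]$.

Interpolating \eqref{smooth} with continuity in $L^2$ shows that $(u,b)$ is continuous on $(0,T]$ with values in $B^{1/2}_\sigma\times BUC$. It remains to consider $t=0$. By uniqueness, \eqref{priori} holds on every subinterval $[0,\tau]$. Hence $\beta(t)\to b_0$ uniformly. Since $X(t)\to\mathrm{id}$ uniformly and $b_0\in BUC$, also $b(t)\to b_0$ uniformly. For the velocity, $u_t\in N_1$ and \eqref{point} provide a summable sequence $(c_k)$ such that
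\[
t_k^{-1/4}\|u(t)-u(t')\|_2+t_k^{1/4}\|u(t)-u(t')\|_{H^1}\le c_k,\qquad t,t'\in\overline{I_k}.
\]
By \eqref{interp}, the oscillation of $u$ in $B^{1/2}_\sigma$ over $\overline{I_k}$ is $\lesssim c_k$. So $u(t)$ converges in $B^{1/2}_\sigma$ as $t\to0$, and the limit is $u_0$.
\end{proof}

\section{Global solutions and density patches}

\begin{proof}[Proof of Theorem \ref{thm-global}]
Take $\Lambda=1$ and $T_0=(\eps_0/2)^4$. Theorem \ref{thm-priori} applies on $[0,T_0]$ to all data with
\begin{equation}\label{small}
\|u_0\|_{B^{1/2}_\sigma}+\|b_0\|_{L^2\cap L^\infty}\le\eps_0/2 .
\end{equation}
By \eqref{smooth}, at time $T_0/2$ we then have $\|u\|_{H^1}+\|b\|_{C^\alpha}\le C$, with $C$ independent of the data. By \eqref{energy}, $\|(u,b)\|_2\lesssim c$ for as long as the solution exists. Use \eqref{interp} and the inequality $\|b\|_\infty\lesssim r^\alpha\|b\|_{C^\alpha}+r^{-3/2}\|b\|_2$, valid for $r\le1$. At time $T_0/2$ they give
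\[
\|u\|_{B^{1/2}_\sigma}+\|b\|_{L^2\cap L^\infty}\lesssim c^{1/2}+c^{2\alpha/(3+2\alpha)} .
\]
For small $c$, condition \eqref{small} holds again, and the density has the same bounds. We restart at the times $jT_0/2$. The $L^2$ bound always comes from the original data, so the constants do not grow. The successive solutions agree on their overlaps by uniqueness, and they form a global strong solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The $C^1$ statement was shown in Lemma \ref{le-euler}. Under the additional assumption, $\omega_u(\tau)=O(\tau^\delta)$ for some $\delta\in(0,\frac14]$. Below, constants may depend on the data. Apply the second bound in \eqref{priori} on the intervals $[0,\tau]$, and then \eqref{point}. For $\dot u=u_t+u\cdot\nabla u=v_t\circ X^{-1}$ we get
\[
\|\dot u\|_2\lesssim t^{\delta-3/4},\qquad\|\dot u\|_6\lesssim t^{\delta-5/4}.
\]
Also $[\nabla b(t)]_{\sqrt t}+t^{1/2}\|\nabla b(t)\|_2\lesssim1$. Let $\gamma=\min(\alpha,\delta)$ and $f=(\nabla\times b)\times b-\rho\dot u$. Considering $r\le\sqrt t$ and $r\ge\sqrt t$ separately, we find
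\[
m_{f(t)}(r)\lesssim r^{1/2+\gamma}\,t^{\delta-1-\gamma/2},\qquad r>0 .
\]
Since $-\nu\Delta u+\nabla p=f$ and $\nabla\cdot u=0$, \eqref{stokes-m} gives the same bound for $\nabla^2u$. By \eqref{osc}, $\nabla u\in L^1(0,T;C^\gamma)$, so $X(t)\in C^{1,\gamma}$. For the global solution we repeat the argument at each restart, where the velocity lies in $H^1_{0,\sigma}$.
\end{proof}

\end{document}
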